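\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The geodesic growth functions of virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, up to constant factors, the geodesic growth functions of virtually abelian groups with finite weighted monoid generating sets. They are exactly $n^d$, $\alpha^n$ and $\alpha^n n^r(\log n)^k$, where $d,k\in\N$, $\alpha>1$ is a weak Perron number, and $r\geq1$ is a dyadic rational. We also give a symmetric unweighted generating set of a group $\Z^3\rtimes C_2$ whose geodesic growth series is transcendental.
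\end{abstract}
\maketitle

\section{Introduction}

The standard growth of a group may be polynomial, intermediate or exponential~\cite{gromov,grigorchuk}. For virtually abelian groups it is well understood, since Benson~\cite{benson} proved that the growth series is always rational. Less is known when one counts geodesic words in place of group elements.

Bridson, Burillo, Elder and \v{S}uni\'c~\cite{bbes} raised the problem of deciding which types of geodesic growth can occur. Bishop~\cite{bishop} proved that, for each finite weighted monoid generating set of a virtually abelian group, the geodesic growth is either polynomial with rational series, or exponential with holonomic series. Bishop and Elder~\cite{bishopelder} then found polynomial geodesic growth in a virtually Heisenberg group. Bodart~\cite{bodart} gave a criterion for a virtually nilpotent group to have exponential geodesic growth, extended the dichotomy to virtually $2$-step nilpotent groups, and found intermediate geodesic growth in step $3$. These results do not say which functions arise in the exponential case, or whether `holonomic' can be replaced by `rational' or `algebraic'.

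In this paper we answer both questions for virtually abelian groups. We show in Theorem~\ref{thm:main} that, up to constant factors, the geodesic growth functions are precisely
\[
 n^d,\qquad \alpha^n\qquad\text{and}\qquad \alpha^n n^r(\log n)^k,
\]
where $d,k\in\N$, the base $\alpha>1$ is a weak Perron number, and $r\geq1$ belongs to $\Z[1/2]$. For instance, $2^nn^{9/8}(\log n)^5$ occurs, while $2^nn^{4/3}$, $2^n\sqrt n$ and $2^n\log n$ do not. The groups which realise this list use weighted monoid generating sets, as in~\cite{bishop}, and we do not determine which entries occur for symmetric unweighted sets. However, in Theorem~\ref{thm:transcendental} we give a symmetric unweighted example whose geodesic growth series is not algebraic.

Geodesic growth rates of right-angled Coxeter and Artin groups were related to Perron numbers by Kolpakov and Talambutsa~\cite{kt}. General results on diagonals of rational functions give asymptotic terms of the above shape with $\alpha$ algebraic and $r$ rational, as discussed by Garrabrant and Pak~\cite[\S4.2]{gp}. Dyadic exponents appear, through a different mechanism, in the work of Banderier and Drmota~\cite{bd} on context-free specifications. Our constructions elaborate on Cannon's virtually abelian group with a non-regular language of geodesics (see~\cite{ns}), and on the use of very long generators in~\cite{bbes,bodart}.

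Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:sums} estimates a family of lattice sums. In Section~\ref{sec:paths} we use this estimate to find the growth of \emph{admissible} sets of paths in finite graphs. We pass from groups to admissible sets in Section~\ref{sec:geodesics}, and in the opposite direction in Section~\ref{sec:groups}. The classification is assembled in Section~\ref{sec:growth}, and the transcendental example is given in Section~\ref{sec:transcendental}.

\section{Notation}\label{sec:notation}

We take $0\in\N$. We write $f\lesssim g$ if $f\leq Cg$ for some constant $C>0$, and $f\asymp g$ if $f\lesssim g\lesssim f$. For functions of $n$ these inequalities are only required for large $n$. No rescaling of the argument is allowed.

A \emph{generating set} of a group $G$ will mean a finite set $S\subseteq G$ which generates $G$ as a monoid, together with a positive integer weight $\omega(s)$ for each $s\in S$. The weight of a word is the sum of the weights of its letters, and $\ell(g)$ is the least weight of a word representing $g$. A word is \emph{geodesic} if no lighter word represents the same element. The \emph{geodesic growth function} $\gamma_S(n)$ is the number of geodesics of weight at most $n$, and $f_S(z)=\sum_n\gamma_S(n)z^n$ is the \emph{geodesic growth series}.

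\subsection{Polyhedral Sets}

As in~\cite{benson,bishop}, a subset of $\Z^d$ is \emph{polyhedral} if it is a finite Boolean combination of sets defined by $a\cdot x=b$, $a\cdot x>b$ or $a\cdot x\equiv b\pmod c$, with integer coefficients. For $x\in\N^d$ we write $|x|$ for the sum of its entries.

\begin{proposition}[see~\cite{gs,es}]\label{prop:polyhedral}
The polyhedral sets are the sets definable in Presburger arithmetic. Each polyhedral subset of $\N^d$ is a finite disjoint union of \emph{linear sets} $b_0+\N b_1+\cdots+\N b_j$, where each $b_i\in\N^d$ and the \emph{periods} $b_1,\ldots,b_j$ are linearly independent.
\end{proposition}

\subsection{Graphs}

Graphs $\Gamma=(V,E)$ are finite and directed, and may have loops and multiple edges. The edge $e$ runs from $e^-$ to $e^+$. Paths may repeat edges. A path $\xi$ has length $|\xi|$, and its \emph{Parikh vector} $\Phi(\xi)\in\N^E$ records how often it uses each edge. The Parikh vectors of the paths from $u$ to $v$ form a polyhedral set~\cite{parikh}. The \emph{boundary} of $x\in\Z^E$ is $\partial x=\sum_ex_e(e^+-e^-)\in\Z^V$. By Euler's theorem, if $\Gamma$ is strongly connected, every entry of $x$ is positive and $\partial x=v-u$, then $x$ is the Parikh vector of a path from $u$ to $v$.

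By a \emph{component} we mean a strongly connected component, and a \emph{bridge} is an edge joining two different components. The bridges of a path cut it into \emph{stretches}, possibly of length zero, which lie in distinct components. The \emph{depth} of a path in a component $C$ is the least number of times that it uses an edge of $C$.

The \emph{spectral radius} of a graph is that of its adjacency matrix. By Perron--Frobenius theory, a component of spectral radius $\theta>0$ has $\asymp\theta^t$ paths of length $t$ which start, or which end, at any given vertex.

\begin{lemma}\label{lem:rare}
If a component has spectral radius $\theta>1$, then there are $\varepsilon>0$ and $\beta<\theta$ such that it has $O(\beta^t)$ paths of length $t$ and depth less than $\varepsilon t$.
\end{lemma}

\begin{proof}
Counting one edge $e$ as $1/2$ in the adjacency matrix lowers the spectral radius to some $\beta_0<\theta$. Hence $O(2^{\varepsilon t}\beta_0^t)$ paths of length $t$ use $e$ fewer than $\varepsilon t$ times. Now take $\varepsilon$ small, and sum over $e$.
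\end{proof}

A \emph{Perron number} is a real algebraic integer $\theta\geq1$ which exceeds the modulus of each of its other conjugates. A \emph{weak Perron number} is a positive real root $\theta^{1/j}$ of a Perron number. Lind~\cite{lind} proved that the nonzero spectral radii of graphs are the weak Perron numbers, and that every Perron number is the spectral radius of a primitive nonnegative integer matrix.

\begin{lemma}\label{lem:matrix}
For each weak Perron number $\alpha>1$ there is a $d\geq2$ with the following property. For every $c$, there are an even integer $p\geq c$ and a $d\times d$ integer matrix of spectral radius $\alpha^p$ whose entries are all at least $c$.
\end{lemma}

\begin{proof}
Take a primitive nonnegative integer matrix whose spectral radius is a power of $\alpha$. If it is a $1\times1$ matrix $(a)$, replace it by $\left(\begin{smallmatrix}a-1&1\\1&a-1\end{smallmatrix}\right)$. Any large even power of this matrix will do.
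\end{proof}

\section{Sums with Gaussian Decay}\label{sec:sums}

In this section we estimate the sums which arise when Stirling's formula is applied to a count of paths. We use Hoffman's bound~\cite{hoffman}: for each real matrix $A$ there is a constant $H$ such that, whenever the system $Ax\leq b$ has a solution, the distance from any point $u$ to the solution set is at most $H$ times the largest violation of an inequality by $u$.

For a real linear form $\lambda$ we write $\langle\lambda\rangle=1+|\lambda|$.

\begin{lemma}\label{lem:sums}
Let $\theta>1$, and let $\omega,\lambda_1,\ldots,\lambda_N$ be real linear forms on $\R^d$, where $d\geq1$ and $\omega$ has positive coefficients. Given $a_1,\ldots,a_N\in\frac12\Z$ and $J\subseteq\{1,\ldots,N\}^2$, put
\[
 M=\prod_{i}\langle\lambda_i\rangle^{a_i},\qquad
 Q=\sum_{(i,j)\in J}\frac{\langle\lambda_i\rangle^2}{\langle\lambda_j\rangle},
\]
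and for $c>0$ put
\[
 F_c(n)=\sum_{x\in\N^d,\ \omega(x)\leq n}\theta^{\omega(x)-n}M(x)\exp(-cQ(x)).
\]
Then either every $F_c$ decays faster than all powers of $n$, or there are $r\in\Z[1/2]$ and $k\in\N$ such that $F_c(n)\asymp n^r(\log n)^k$ for every $c>0$.
\end{lemma}

\begin{proof}
The conclusion is unaffected by changing $M$ and $Q$ by bounded factors, or by shifting $n$ by a constant. Each $\langle\lambda_i\rangle$ varies by a bounded factor on unit cubes, so we may replace the sum by the corresponding integral over $\R_{\geq0}^d$.

Cut this orthant into finitely many $d$-dimensional simplicial cones, on each of which no $\lambda_i$ changes sign. Each cone has linear coordinates $y_1,\ldots,y_d\geq0$ with $\omega=y_1+\cdots+y_d$, and we cut it further according to the order of these coordinates. It suffices to treat one piece, say $y_1\geq\cdots\geq y_d\geq0$. Put $y_{d+1}=0$ and $Y_i=1+y_i$. Each $|\lambda_i|$ is a nonnegative combination of the coordinates, so $\langle\lambda_i\rangle\asymp Y_j$ for some $j\leq d+1$. We may thus assume that $M$ is a monomial in the $Y_i$ with exponents in $\frac12\Z$, and that $Q=\sum_{(i,j)\in J'}Y_i^2/Y_j$ for some set $J'$.

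Our integral is a constant multiple of $\int_0^n\theta^{s-n}I_c(s)\,ds$, where $I_c(s)$ is the integral of $M\exp(-cQ)$ over the slice $\omega=s$, with respect to $y_2,\ldots,y_d$. Since $\theta>1$, it is enough to prove the conclusion for $I_c$. On the slice we have $Y_1\asymp1+s$. The domain of integration contains $\{s/d\geq y_2\geq\cdots\geq y_d\geq0\}$ and is contained in $\{s\geq y_2\geq\cdots\geq y_d\geq0\}$. Substituting $u_i=\log Y_i$, we find constants $c',c''>0$ for which
\[
 K_{c'}(\log(1+s/d))\lesssim I_c(s)\lesssim K_{c''}(\log(1+s)),
\]
where
\[
 K_c(R)=\int_{RD}\exp\Big(\varphi(u)-c\sum_{(i,j)\in J'}\exp(2u_i-u_j)\Big)\,du_2\cdots du_d.
\]
Here $D=\{u\in\R^d\mid1=u_1\geq\cdots\geq u_d\geq0\}$, we put $u_{d+1}=0$, and $\varphi$ is a linear form with coefficients in $\frac12\Z$.

Let $v(u)$ be the maximum of $0$ and the numbers $2u_i-u_j$ for $(i,j)\in J'$, and let $\Pi$ be the polytope $\{u\in D\mid v(u)=0\}$. If $\Pi$ is empty, then $v\gtrsim R$ on $RD$ by compactness, and $I_c(s)$ decays faster than all powers of $s$. Otherwise, let $r$ be the maximum of $\varphi$ on $\Pi$, let $F$ be the face on which it is attained, and let $k=\dim F$. We claim that $K_c(R)\asymp\exp(rR)R^k$ for large $R$.

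The set $(R-1)F+D\subseteq RD$ has volume $\gtrsim R^k$. On this set, $v$ and $rR-\varphi$ are bounded above, which gives the lower bound. For $u\in RD$, Hoffman's bound for the systems defining $R\Pi$ and $RF$ gives
\begin{gather*}
 \varphi(u)\leq rR+Cv(u),\\
 \dist(u,RF)\leq H\big(v(u)+\max(0,rR-\varphi(u))\big),
\end{gather*}
with $C$ and $H$ independent of $R$. Hence $\varphi(u)\leq rR-\dist(u,RF)/H+(C+1)v(u)$. Since $(C+1)v-c\exp(v)$ is bounded above, the integrand is $\lesssim\exp(rR-\dist(u,RF)/H)$. The integral of this function is $\lesssim\exp(rR)R^k$, which proves the claim. Thus $I_c(s)\asymp s^r(\log s)^k$.

Finally, $r=\varphi(u)$ for some vertex $u$ of $\Pi$. Suppose that a coordinate $u_i$ is neither zero nor a power of $2$, and multiply all coordinates in $2^{\Z}u_i$ by $1\pm\varepsilon$. Each tight constraint of $\Pi$ has the form $u_a=u_b$, $2u_a=u_b$ or $u_1=1$, and so remains tight. For small $\varepsilon$, both resulting points lie in $\Pi$, which is impossible at a vertex. Therefore $r\in\Z[1/2]$.
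\end{proof}

\section{Admissible Sets of Paths}\label{sec:paths}

The following definition isolates the properties of geodesics which govern their growth. It is a variant of the polyhedrally constrained languages of~\cite{bishop}. In this section we determine how such sets can grow.

\begin{definition}
A set $L$ of paths in a graph $\Gamma$ is \emph{admissible} if
\begin{enumerate}
\item for all vertices $u,v$ there is a polyhedral set $P_{u,v}$ such that a path $\xi$ from $u$ to $v$ belongs to $L$ if and only if $\Phi(\xi)\in P_{u,v}$;
\item $L$ is closed under taking subpaths; and
\item $L$ contains every path which uses no bridge.
\end{enumerate}
We write $N_L(n)$ for the number of paths in $L$ of length at most $n$.
\end{definition}

\subsection{Asymptotics}

\begin{proposition}\label{prop:asymptotics}
If $L$ is admissible in a graph of spectral radius $\theta>1$, then $N_L(n)\asymp\theta^nn^r(\log n)^k$ for some dyadic rational $r\geq0$ and some $k\in\N$.
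\end{proposition}

\begin{proof}
Sort the paths of $L$ by their endpoints $u,v$ and by the set of edges which they use. By Proposition~\ref{prop:polyhedral}, we may further divide their Parikh vectors into finitely many linear sets. Fix one such set, which we may assume is infinite, and delete all unused edges and vertices. Each component $C$ of the remaining graph has spectral radius $\theta_C\leq\theta$. For $x$ in our linear set, every $x_e$ is positive, and $x_e=1$ if $e$ is a bridge. Moreover, at most one bridge leaves each component.

Let $N(x)$ be the number of paths from $u$ to $v$ with Parikh vector $x$, and let $x_a=\sum_{e^-=a}x_e$. Such a path is specified by the order in which it uses the edges out of each vertex. A choice of orders gives a path exactly when the last edges out of the vertices $a\neq v$ form a spanning tree directed towards $v$; this is the BEST theorem~\cite{best}. We obtain Whittle's formula~\cite{whittle}
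\begin{equation}\label{eq:whittle}
 N(x)=\sum_T\ \prod_{e\in T}\frac{x_e}{x_{e^-}}\ \prod_a\frac{x_a!}{\prod_{e^-=a}x_e!},
\end{equation}
where $T$ ranges over these trees.

For each component $C$ containing an edge, choose a positive right eigenvector $\eta$ of its adjacency matrix, and put $p_e=\eta(e^+)/(\theta_C\,\eta(e^-))$ for $e\in C$. Let $E_a$ be the set of non-bridge edges out of $a$, let $z_a=\sum_{e\in E_a}x_e$, and let $x_C=\sum_{e\in C}x_e$. When $E_a\neq\emptyset$, the numbers $p_e$ with $e\in E_a$ sum to $1$, and Stirling's formula gives
\[
 z_a!\prod_{e\in E_a}\frac{p_e^{x_e}}{x_e!}\asymp
 z_a^{1/2}\prod_{e\in E_a}x_e^{-1/2}\cdot\exp(-D_a),
\]
where
\[
 D_a=\sum_{e\in E_a}x_e\log\frac{x_e}{p_ez_a}\asymp\sum_{e\in E_a}\frac{(x_e-p_ez_a)^2}{z_a}.
\]
The last estimate combines Pinsker's inequality with the upper bound for relative entropy by the $\chi^2$ distance. We also have $x_a!=z_a!$ or $x_a!=x_a\cdot z_a!$, according to whether a bridge leaves $a$. By telescoping along a path, $\prod_{e\in C}p_e^{x_e}\asymp\theta_C^{-x_C}$.

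It follows that each summand of~\eqref{eq:whittle}, multiplied by $\theta^{-|x|}$, is comparable to a monomial in the $x_e$, $x_a$ and $z_a$ with exponents in $\frac12\Z$, times
\[
 \exp\Big(-\sum_aD_a-\sum_Cx_C\log(\theta/\theta_C)\Big).
\]
Write $x=b_0+\sum_iy_ib_i$ with $y\in\N^d$. For an affine function $\lambda+b$ of $y$ we have $1+|\lambda+b|\asymp\langle\lambda\rangle$. Using also $x_C=x_C^2/x_C$, we see that the summand lies between constant multiples of $M(y)\exp(-c'Q(y))$ and $M(y)\exp(-c''Q(y))$, for some $M$ and $Q$ as in Lemma~\ref{lem:sums} and some $c',c''>0$.

Apply that lemma with $\omega(y)=|x|-|b_0|$. It shows that $\theta^{-n}N_L(n)$ is a finite sum of nonnegative terms, each of which either decays faster than all powers of $n$ or is $\asymp n^r(\log n)^k$ with $r$ dyadic. Condition~(3) gives $N_L(n)\gtrsim\theta^n$, so the largest term has $r\geq0$.
\end{proof}

Closure under subpaths imposes one more restriction.

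\begin{proposition}\label{prop:gap}
If $L$ is admissible in a graph of spectral radius $\theta>1$, then either $N_L(n)\lesssim\theta^n$ or $N_L(n)\gtrsim n\theta^n$.
\end{proposition}

\begin{proof}
Call a component \emph{dominant} if its spectral radius is $\theta$. Consider paths $\xi\eta\xi'\in L$ in which $\xi$ and $\xi'$ lie in distinct dominant components $C$ and $C'$, and let $\mu$ be the smaller of the depths of $\xi$ and $\xi'$.

Suppose first that $\mu$ is unbounded for some fixed $\eta$. Let $\xi_0$ and $\xi_0'$ be any paths in $C$ and $C'$ for which $\xi_0\eta\xi_0'$ is a path. When $\mu$ is large, Euler's theorem allows us to rearrange $\xi$ so that it ends with $\xi_0$, and $\xi'$ so that it begins with $\xi_0'$, without changing endpoints or Parikh vectors. Hence $\xi_0\eta\xi_0'\in L$. Different pairs $(\xi_0,\xi_0')$ give different paths, since the position of the first bridge determines $|\xi_0|$. Thus $N_L(n)\gtrsim n\theta^n$.

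Now suppose that $\mu$ is bounded for each $\eta$. For fixed endpoints of the three paths, the possible pairs $(\Phi(\eta),\mu)$ form a polyhedral set. Only finitely many paths have a given Parikh vector, so no linear subset has a period $(0,\mu_0)$ with $\mu_0>0$. Therefore there is a constant $B$ such that we always have
\begin{equation}\label{eq:depth}
 \mu\leq B(1+|\eta|).
\end{equation}

Call a stretch \emph{typical} if it lies in a dominant component and its depth is at least $\varepsilon$ times its length. By Lemma~\ref{lem:rare}, we may choose $\varepsilon>0$ and $1\leq\beta<\theta$ such that $O(\beta^t)$ stretches of length $t$ are atypical. Take a path in $L$, and let $s-1$ be the total length of its bridges and atypical stretches. Let $t_1\geq\cdots\geq t_l$ be the lengths of its typical stretches, and put $t_{l+1}=0$. For $2\leq i\leq l$, apply~\eqref{eq:depth} to two of the $i$ longest typical stretches which have no other of these $i$ between them. This gives
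\[
 \varepsilon t_i\leq B(s+|V|\,t_{i+1}).
\]
Since $l\leq|V|$, downward induction gives $t_i=O(s)$ for all $i\geq2$.

For a given $s$, there are thus $O(s^{|V|})$ choices for the bridges and for the lengths of all stretches other than the longest typical one. Each choice accounts for $O(\beta^s\theta^{n-s})$ paths of length at most $n$. Summing over $s$ gives $N_L(n)\lesssim\theta^n$.
\end{proof}

\subsection{Examples}

We next show that every dyadic exponent $r\geq1$ is attained. The idea is to tie the length of each stretch to a fluctuation of the previous one, and so to produce lengths of order $n,n^{1/2},n^{1/4}$, and so on.

\begin{proposition}\label{prop:examples}
For each dyadic rational $r\geq1$ and each $k\in\N$, there is an $m\geq1$ with the following property. If $\theta$ is the spectral radius of an integer matrix whose entries are all at least $16$, then some graph with spectral radius $\theta$ and $m$ bridges has an admissible set $L$ with $N_L(n)\asymp\theta^nn^r(\log n)^k$.
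\end{proposition}

\begin{proof}
Let $C$ be the graph with the given adjacency matrix, and fix a base vertex. Label $16$ loops at this vertex by the elements of $\{\pm1\}^4$, and all other edges by zero. For a path $\xi$ in $C$, let $(X_1,X_2,X_3,Z)$ be the sum of its labels. We say that $\xi$ has \emph{type $i$} if $X_1,\ldots,X_i\in\{0,1\}$. For $-1<s\leq1$ and $t\geq0$ we have
\begin{equation}\label{eq:moment}
 \theta^{-t}\sum_\xi(1+|Z(\xi)|)^s\asymp(1+t)^{(s-i)/2},
\end{equation}
where the sum is over the closed paths at the base vertex of length $t$ and type $i$. Indeed, there are $\asymp\theta^t$ closed paths of length $t$. By Lemma~\ref{lem:rare}, all but an exponentially small proportion use $\nu\asymp t$ labelled loops. Once the positions of these loops and the other edges are fixed, the four coordinates are independent simple random walks of $\nu$ steps. Such a walk $Z$ satisfies $\mathbb P(Z\in\{0,1\})\asymp(1+\nu)^{-1/2}$ and $\mathbb E(1+|Z|)^s\asymp(1+\nu)^{s/2}$, and~\eqref{eq:moment} follows.

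Write $r=1+N2^{-j-1}$ with $N\geq0$ and $j\geq1$, and let $m=1+k+N(j+1)$. Take copies $C_0,\ldots,C_m$ of $C$, with a bridge from the base vertex of each copy to that of the next. Divide the indices $k+1,\ldots,m-1$ into $N$ \emph{blocks} of $j+1$ consecutive indices. Let $\xi_a$ denote the stretch of a path $\xi$ in $C_a$, and call it \emph{complete} if $\xi$ has a bridge on both sides of it. We put $\xi\in L$ if every complete stretch $\xi_a$ satisfies the following conditions.
\begin{enumerate}
\item It has type $2$ if $a\leq k$, type $1$ if $a$ begins a block, and type $3$ otherwise.
\item If $a$ and $a+1$ lie in one block, then $|\xi_{a+1}|\leq2|Z(\xi_a)|$. If, in addition, $\xi_{a+1}$ is complete, then $|\xi_{a+1}|\geq|Z(\xi_a)|$.
\end{enumerate}
These conditions are polyhedral and pass to subpaths, so $L$ is admissible.

Consider the paths of $L$ from $C_a$ to $C_b$, where $a<b$. Give a tuple of stretches of total length $t$ the \emph{mass} $\theta^{-t}$. The first stretch is unconstrained, so the number of these paths of length at most $n$ is comparable to $\theta^n$ times the total mass of the allowed tuples $(\xi_{a+1},\ldots,\xi_b)$ of length at most $n-(b-a)$. No condition links different blocks. Apart from the bound on the total length, this mass is therefore a product of factors of the following kinds, in which we bound all lengths by $n$.

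A complete stretch of type $2$ contributes $\asymp\sum_{t\leq n}(1+t)^{-1}\asymp\log n$.

Next, consider a block of complete stretches. The mass of its last $i$ stretches, given that the preceding stretch has $|Z|=z$, is $\asymp(1+z)^{2^{-i}-1}$. This holds for $i=0$, and by~\eqref{eq:moment} the inductive step is
\[
 \sum_{t=z}^{2z}(1+t)^{(2^{-i}-1-3)/2}\asymp(1+z)^{2^{-i-1}-1}.
\]
The whole block thus contributes $\asymp\sum_{t\leq n}(1+t)^{(2^{-j}-1-1)/2}\asymp n^{2^{-j-1}}$.

In a block which begins at or before $a$, the complete stretches have type $3$. Each contributes $O(1)$, since $\sum_t(1+t)^{-3/2}$ converges.

It remains to consider the final stretch $\xi_b$, which on its own contributes $O(n)$. If $b$ lies in a block whose first stretch is complete, then we take that whole part of the block as one factor. The mass of $\xi_b$ is $O(1+z)$, given that the preceding stretch has $|Z|=z$. By~\eqref{eq:moment} with $s=1$, this bound persists as we add stretches of type $3$ on the left. Adding the first stretch of the block then gives $O(n)$.

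Multiplying these bounds, we obtain $N_L(n)\lesssim\theta^nn^r(\log n)^k$. For the lower bound, take $a=0$ and $b=m$, so that $\xi_m$ is unconstrained and contributes $\asymp n$. By condition~(2), the length of a block is at most a constant times that of its first stretch. So if we replace $n$ by $\delta n$ in each factor, with $\delta>0$ small, then the bound on the total length is satisfied.
\end{proof}

\section{Geodesics as Admissible Paths}\label{sec:geodesics}

Let $G$ be a virtually abelian group with generating set $S$. In this section we compare $\gamma_S$ with the growth of an admissible set. It is essential that the ambient graph has no more exponential growth than the geodesics themselves, and we arrange this using \emph{taut} sets of edges. These play the part of the faces of the polytope in Bodart's criterion~\cite[Theorem~1]{bodart}.

Fix a free abelian normal subgroup $\Lambda$ of finite index, and a transversal $V$ containing $1$. For $u\in V$ and $s\in S$, write $us=\lambda v$ with $\lambda\in\Lambda$ and $v\in V$. We draw an edge $e$ from $u$ to $v$ with label $s$, weight $\omega(e)=\omega(s)$ and \emph{displacement} $\psi(e)=\lambda$. This defines a strongly connected graph $(V,E)$, and we extend $\omega$ and $\psi$ linearly to $\Z^E$. The labels of two paths with the same initial vertex represent the same element exactly when the paths have the same final vertex and the same displacement. It follows from Proposition~\ref{prop:polyhedral} that, for paths with given endpoints, having a geodesic label is a polyhedral condition on the Parikh vector.

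\begin{definition}
A set $A\subseteq E$ is \emph{taut} if there is no $y\in\Z^E$ such that $\partial y=0$, $\psi(y)=0$, $\omega(y)<0$, and $y_e\geq0$ for all $e\notin A$.
\end{definition}

\begin{lemma}\label{lem:taut}
Every path in a taut set has a geodesic label. Conversely, there is an $M$ such that, if a path with Parikh vector $x$ has a geodesic label, then $\{e\mid x_e\geq M\}$ is taut.
\end{lemma}

\begin{proof}
If a path in $A$ has Parikh vector $x$, and a lighter path with the same endpoints and displacement has Parikh vector $x'$, then $y=x'-x$ shows that $A$ is not taut.

For the converse, take a closed path which uses every edge, and follow it by a word for the inverse of its label. This gives a vector $b$ with positive entries, $\partial b=0$ and $\psi(b)=0$. Fix a witness $y_A$ for each non-taut set $A$, and let $M\geq1$ bound the entries of all the vectors $(\omega(b)+1)y_A$ in absolute value. If $A=\{e\mid x_e\geq M\}$ is not taut, then
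\[
 x'=x+(\omega(b)+1)y_A+b
\]
has positive entries, has the same boundary and displacement as $x$, and has smaller weight. By Euler's theorem it is the Parikh vector of a path with the same endpoints, so the original label is not geodesic.
\end{proof}

\begin{proposition}\label{prop:group-to-paths}
There are an admissible set $L$ in some graph and a constant $c$ such that $\gamma_S(n)\leq N_L(n)\lesssim\gamma_S(n+c)$.
\end{proposition}

\begin{proof}
For each taut set $A$, form a graph on $V\times\{0,\ldots,M|E|\}$ in which the edges of $A$ preserve the second coordinate and the other edges of $E$ increase it by one. By Lemma~\ref{lem:taut}, every geodesic labels a path in one of these graphs. Take their disjoint union, and subdivide each edge $e$ into $\omega(e)$ edges. Every path in the resulting graph has a unique minimal extension which begins and ends at original vertices. Let $L$ consist of the paths whose extensions have geodesic labels.

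For fixed endpoints, the Parikh vector of the extension is an affine function of that of the path, so membership of $L$ is a polyhedral condition. The set $L$ is closed under subpaths because subwords of geodesics are geodesic. A path with no bridge extends to a path in a taut set, and so belongs to $L$. Finally, each geodesic arises from a bounded number of paths, and extending a path adds at most $c=2\max_s\omega(s)$ to its length.
\end{proof}

\section{Constructing Generating Sets}\label{sec:groups}

We now reverse the construction of the previous section. Our groups are built from wreath products $B^Q\rtimes\Sym(Q)$, with $B$ free abelian and $Q$ finite, which we picture as follows. Each point of $Q$ holds a \emph{token}, named after its initial position, and each token carries a counter in $B$. For each $q$, the element $(\lambda,\pi)$ adds $\lambda(q)$ to the counter of the token currently at $q$, and then moves this token to $q\pi$. Two words represent the same element exactly when they have the same effect on all tokens.

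Each generator will have a \emph{source} in $Q$. The \emph{owner} of an occurrence of a letter in a word is the token at its source when it is read. Its \emph{contribution} is the vector in $B^Q$, indexed by tokens, which it adds to the counters.

\subsection{Purely exponential growth}

\begin{proposition}\label{prop:pure}
For each weak Perron number $\alpha>1$, some virtually abelian group has a generating set with $\gamma_S(n)\asymp\alpha^n$.
\end{proposition}

\begin{proof}
Take $d$ from Lemma~\ref{lem:matrix}, and put $c=2\cdot3^{d-1}(d-1)!$. Choose a $d\times d$ integer matrix $A$ with entries at least $d^2c$ and spectral radius $\theta=\alpha^p$. Then $\theta>d^2c$. Let $\kappa$ exceed every entry of $A$, and let
\[
 G=(\Z^d\rtimes\Sym(d))\times\Z/\kappa\Z.
\]
For each pair $q,q'$, we take as letters with source $q$ the $c$ triples $(\lambda,\pi,i)$ in which $\lambda(q)=1$, the other entries of $\lambda$ lie in $\{0,-1,-2\}$, $q\pi=q'$, and $i\in\{0,1\}$. Call a letter \emph{central} if the other entries of $\lambda$ all equal $-1$. Using further values of $i$, we add central letters until the pair $q,q'$ has exactly $A_{qq'}$ letters. All letters have weight $p$. Those with $\pi=1$ and $i=0$ generate $\Z^d$ as a monoid, and it follows that the letters generate $G$.

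A word whose letters all have one owner is geodesic, since each letter adds at most $1$ to any counter. These words correspond to the paths in the graph of $A$, so $\asymp\theta^{n/p}=\alpha^n$ of them have weight at most $n$.

Put $M=\kappa+6$. Suppose that a word has $M$ central letters owned by $q$, and also a letter with another owner. Together, these $M+1$ letters contribute some $M'\in[M-2,M]$ to $q$, and an integer in $[-M-2,-M+1]\subseteq[-2M',0]$ to each other token. The same total can be contributed by $M'$ letters owned by $q$. Any sequence of possible contributions is realised by a word. Its last letter can be chosen to give any overall permutation, and if it has at least $\kappa$ letters then we can also obtain any element of $\Z/\kappa\Z$. Hence the original word is not geodesic.

A geodesic with more than one owner therefore has fewer than $dM$ central letters. There are $O(t^{dM}(d^2c)^t)=o(\theta^t)$ such words of length $t$.
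\end{proof}

\subsection{Simulating an admissible set}

Let $L$ be admissible in a graph $\Gamma=(V,E)$ with spectral radius $\theta>1$ and with $m\geq1$ bridges. Fix an even integer $p\geq12m$, and put $K=6m$ and $\alpha=\theta^{1/p}$. We will build a group in which a typical geodesic moves a single token along a path of $L$.

We first enlarge $\Gamma$ to a graph $\Gamma^+$ with vertex set $Q$. Each edge of $\Gamma^+$ has a \emph{height} in $\N$, a \emph{content} in $\N^E$ and a \emph{toll} in $\N$, which we list in this order. Its weight is the sum of its height and its toll.
\begin{enumerate}
\item[(a)] An edge $e\in E$ has height $p$ and content $\Phi(e)$. Its toll is $3$ if it is a bridge, and $0$ otherwise.
\item[(b)] For $u,v\in V$, write the set of Parikh vectors of the paths from $u$ to $v$ which are \emph{not} in $L$ as a finite union of linear sets $b_0+\sum_i\N b_i$. Here $b_0\neq0$, as each such path contains a bridge. By splitting into residue classes, we may replace the periods by large multiples and so assume that $\sum_{i\geq1}\theta^{-|b_i|}<1$. For each linear set we add a \emph{detour vertex}. It has an edge from $u$ with data $(p|b_0|/2,b_0,1)$, an edge to $v$ with data $(p|b_0|/2,0,1)$, and for each $i\geq1$ a loop with data $(p|b_i|,b_i,0)$.
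\item[(c)] We add a vertex $\star$. For every $q\in Q$, we add edges from $q$ to $\star$ and from $\star$ to $q$, each with data $(p,0,K/2)$. When $q=\star$ this is a single loop.
\end{enumerate}
Every edge has weight greater than $K$, and each entry of its content is at most a quarter of its weight.

Let $G=(\Z\times\Z^E)^Q\rtimes\Sym(Q)$, so that each token carries a height and a content. An edge from $q$ to $q'$ gives \emph{small letters} $(\lambda,\pi)$ with source $q$ and with the weight of the edge. Here $\lambda(q)$ is the height and content of the edge, and $\lambda$ is zero elsewhere. If the toll is zero, then we take only $\pi=(q\ q')$, which is the identity for a loop. If the toll is positive, then we take every $\pi$ with $q\pi=q'$.

For $\lambda\in(\Z\times\Z^E)^Q$ and $q\in Q$, let $h_q(\lambda)$ be the height in $\lambda(q)$. Let $\|\lambda\|_q$ be the maximum of $|h_q(\lambda)|$ and of $4/3$ times the absolute values of all other coordinates of $\lambda$. Let $W$ be a large multiple of $4$. For each integer $j\in[W,2W)$, every $(\lambda,1)$ with $\|\lambda\|_\star\leq j$ is a \emph{large letter} with source $\star$ and weight $j$.

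Let $S$ consist of the small and large letters. It generates $G$, since the large letters generate the base group and the small letters map onto a generating set of $\Sym(Q)$. Distinct letters of equal weight are distinct elements of $G$. A letter which equals a lighter letter occurs in no geodesic, so such repetitions may be retained or deleted without affecting $\gamma_S$.

The \emph{defect} of an occurrence of a letter, with respect to a token $q$, is its weight minus the height which it contributes to $q$. Defects are nonnegative, and the defect of a small letter owned by $q$ is its toll. If $W>4K$, then every letter not owned by $q$ has defect greater than $K$. The defect of a word is the sum of the defects of its letters.

\begin{lemma}\label{lem:shortcut}
Let $g=(\lambda,\pi)\in G$ and $q\in Q$. Let $\delta_q$ be the vector with height $2p$ at $q$ and all other coordinates zero. If $N\geq W$ is an integer and $\|\lambda-\delta_q\|_q\leq N$, then $\ell(g)\leq N+2p+K$.
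\end{lemma}

\begin{proof}
Write $N$ as a sum of integers in $[W,2W)$, all but at most one of which equal $W$. As $4$ divides $W$, the integer box $\|\cdot\|_q\leq N$ is the sum of the corresponding smaller boxes. Move the token $q$ to $\star$ with one letter, and contribute $\lambda-\delta_q$ using large letters of total weight $N$. Then move the token to $q\pi$ with a letter which completes the permutation $\pi$. The first and last letters contribute $\delta_q$, and have total weight $2p+K$.
\end{proof}

\begin{lemma}\label{lem:owner}
Suppose that $W$ is sufficiently large. If the small letters of a geodesic $w$ have total weight $\sigma\geq4W$, then $w$ has defect at most $K$ with respect to some token.
\end{lemma}

\begin{proof}
Let $X$ be a set of occurrences in $w$ which includes all the small letters. Let $\omega_X$ be its total weight and $\lambda_X$ its total contribution. We claim that, for every token $q$,
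\begin{equation}\label{eq:subcollection}
 \omega_X\leq\max(W,\|\lambda_X\|_q)+C,
\end{equation}
where $C$ does not depend on $W$. To see this, build a new word by bringing each token to $\star$ in turn, using one letter each time. While a token is at $\star$, reproduce the contributions of the large letters outside $X$ which it owns in $w$. What remains to be contributed is $\lambda_X$ with every height reduced by $p$. By Lemma~\ref{lem:shortcut}, we can complete our word to a representative of the same element as $w$, with total weight at most
\[
 \omega(w)-\omega_X+|Q|(p+K/2)+\max(W,\|\lambda_X\|_q)+6p+K+1.
\]
Since $w$ is geodesic, this proves~\eqref{eq:subcollection}. Assume from now on that $W>4C$.

Let $q$ be a token which receives the greatest height from the small letters. This height lies in $[0,\sigma]$, and every other coordinate of the total contribution of the small letters lies in $[0,\sigma/2]$. Suppose that a large letter of weight $j$ is not owned by $q$, and let $X$ consist of this letter and the small letters. Since $\sigma\geq2j$, we have
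\[
 \|\lambda_X\|_q\leq\max\big(\sigma+\tfrac34j,\ \tfrac43(\tfrac12\sigma+j)\big)=\sigma+\tfrac34j.
\]
Then~\eqref{eq:subcollection} gives $j\leq4C<W$, a contradiction. Thus $q$ owns all the large letters.

Let $\lambda$ be the total contribution of $w$, and put $N=\omega(w)-2p-K-1$. For large $W$ we have $N\geq W$, and every coordinate of $\lambda$ other than $h_q(\lambda)$ has absolute value at most
\[
 \tfrac12\sigma+\tfrac34(\omega(w)-\sigma)\leq\tfrac34N.
\]
Similarly, $h_q(\lambda)-2p\geq\sigma-\omega(w)-2p\geq-N$. If the defect $\omega(w)-h_q(\lambda)$ exceeded $K$, then we would also have $h_q(\lambda)-2p\leq N$. Lemma~\ref{lem:shortcut} would then give a word of weight at most $\omega(w)-1$ for the same element, which is impossible.
\end{proof}

\begin{proposition}\label{prop:paths-to-group}
Suppose that $N_L(n)\asymp\theta^nn^r(\log n)^k$ with $r\geq1$. If $W$ is sufficiently large, then $\gamma_S(n)\asymp\alpha^nn^r(\log n)^k$.
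\end{proposition}

\begin{proof}
Suppose that all letters of a word are owned by one token, which travels in $\Gamma^+$ from $u\in V$ to $v\in V$ without visiting $\star$. Replace each passage through a detour vertex by a path of $\Gamma$, not in $L$, with the same endpoints and content. We obtain a path $\xi$ in $\Gamma$ from $u$ to $v$, which we call a \emph{shadow} of the word. The token receives content $\Phi(\xi)$ and height $p|\xi|$, and the other counters do not change. As $L$ is closed under subpaths, $\xi\in L$ is possible only if there were no detours.

\smallskip\noindent\emph{Lower bound.}
A nonempty path $\xi\in L$ starting at $u$ is traced by a word of weight at most $p|\xi|+3m$, whose defect with respect to the token $u$ is at most $3m=K/2$. A lighter word for the same element would have defect less than $K/2$. All of its letters would therefore be owned by $u$, and this token would never reach $\star$. A shadow of the lighter word has the same endpoints and Parikh vector as $\xi$, and so lies in $L$. Hence that word has no detours and pays the same tolls as $\xi$, which is a contradiction. Distinct paths give distinct words, so $\gamma_S(n)\geq N_L((n-3m)/p)-|V|$.

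\smallskip\noindent\emph{Upper bound.}
The number of large letters is bounded by a polynomial in $W$. For large $W$, we may thus choose $\beta\in(1,\alpha)$ such that $\sum_s\beta^{-\omega(s)}<1$ when $s$ ranges over the large letters, and also when $s$ ranges over the loops at any one detour vertex. The words whose small letters have total weight less than $4W$ then have a finite sum of $\beta^{-\omega(w)}$, so there are $O(\beta^n)$ of them of weight at most $n$.

By Lemma~\ref{lem:owner}, every other geodesic has all of its letters owned by one token, and pays tolls of at most $K$ in total. Factor it as $w_1w_2w_3$, where $w_2$ runs from the first to the last visit of this token to $V$. If there is no such visit, then take the whole word as $w_1$. Each of $w_1$ and $w_3$ has at most $K$ letters with positive toll, separated by runs of large letters or of loops at a single detour vertex. So there are $O(\beta^i)$ pairs $(w_1,w_3)$ of total weight $i$.

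There are three possibilities for the geodesic $w_2$.
\begin{enumerate}
\item The token visits $\star$. Entering and leaving costs $K$, so it pays no other toll. Thus $w_2$ consists of a stretch of $\Gamma$, one passage through $\star$, and another stretch.
\item The token avoids $\star$, and a shadow of $w_2$ is not in $L$. A single passage through a suitable detour vertex then gives the same height and content with toll $2$, and its last letter can be chosen to give the same permutation. Hence $w_2$ pays at most $2$ in tolls. It uses no bridge, and consists of a stretch, one passage through a detour vertex, and another stretch.
\item The token traces a path of $L$.
\end{enumerate}
There are $O(\beta^i)$ passages of weight $i$, and $O(\alpha^i)$ stretches of weight $i$. The first two cases therefore give $O(n\alpha^n)$ words of weight at most $n$. In the third case each path is traced by boundedly many words, giving $O(N_L(n/p))$ words. Since $r\geq1$, we have $O(\alpha^nn^r(\log n)^k)$ choices for $w_2$ of weight at most $n$. As $\beta<\alpha$, summing over $(w_1,w_3)$ preserves this bound.
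\end{proof}

\section{Geodesic Growth}\label{sec:growth}

The preceding sections combine to give our classification.

\begin{theorem}\label{thm:main}
Let $G$ be a virtually abelian group with a finite weighted monoid generating set $S$. Then exactly one of the following holds:
\begin{enumerate}
\item $\gamma_S(n)\asymp n^d$ for some $d\in\N$;
\item $\gamma_S(n)\asymp\alpha^n$ for some weak Perron number $\alpha>1$; or
\item $\gamma_S(n)\asymp\alpha^nn^r(\log n)^k$ for some weak Perron number $\alpha>1$, some dyadic rational $r\geq1$ and some $k\in\N$.
\end{enumerate}
Conversely, every function in this list occurs for some such $G$ and $S$.
\end{theorem}

\begin{proof}
Take $L$ from Proposition~\ref{prop:group-to-paths}, and let $\alpha$ be the spectral radius of its graph. If $\alpha>1$, then $\alpha$ is a weak Perron number, and Propositions~\ref{prop:asymptotics} and~\ref{prop:gap} put us in case~(2) or~(3).

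If $\alpha\leq1$, then $N_L$, and hence $\gamma_S$, is polynomially bounded. By Bishop's theorem~\cite{bishop}, $f_S$ is then rational. It has radius of convergence $1$, and a pole of some order $d+1\geq1$ at $z=1$. Since $\gamma_S$ is monotone, Karamata's Tauberian theorem~\cite[XIII.5, Theorem~5]{feller} gives $\gamma_S(n)\asymp n^d$.

For the converse, finite groups give $d=0$. For $d\geq1$, take $\Z\times\Z/d\Z$ with generators $(\pm1,0)$ and $(0,1)$ of weight one. A word is geodesic exactly when it uses $(0,1)$ at most $d-1$ times and does not use both of $(\pm1,0)$. Thus $\gamma_S(n)\asymp n^d$.

Case~(2) is realised by Proposition~\ref{prop:pure}. For case~(3), take the number $m$ which Proposition~\ref{prop:examples} associates to $r$ and $k$. By Lemma~\ref{lem:matrix}, there is an even $p\geq12m$ such that $\theta=\alpha^p$ is the spectral radius of an integer matrix with all entries at least $16$. Now apply Propositions~\ref{prop:examples} and~\ref{prop:paths-to-group}.
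\end{proof}

\begin{corollary}
In case~\textup{(3)}, the series $f_S$ is not rational if $r\notin\Z$, and it is not algebraic if $k\geq1$.
\end{corollary}

\begin{proof}
As $z$ increases to $1/\alpha$, we have $f_S(z)\asymp(1-\alpha z)^{-r-1}|\log(1-\alpha z)|^k$. An algebraic function is asymptotic to a constant times a power of $1-\alpha z$, and for a rational function this power is an integer.
\end{proof}

\section{A Transcendental Growth Series}\label{sec:transcendental}

In this section we show that neither weights nor asymmetry are needed for the geodesic growth series to be transcendental. The obstruction is a transcendental leading constant, as in the work of Flajolet~\cite{flajolet} on formal languages and of Stoll~\cite{stoll} on higher Heisenberg groups.

Let $\Lambda=\{(h,x,y)\in\Z^3\mid h\equiv x\equiv y\pmod2\}\cong\Z^3$, and let $G=\Lambda\rtimes\langle t\rangle$, where $t$ has order two and acts by $(h,x,y)\mapsto(h,-x,-y)$. Put
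\[
 H=\{-1,1,3\}^2,\qquad S_0=\{\pm(1,v)\mid v\in H\},\qquad S=S_0\cup\{t\}.
\]
Then $S_0$ generates $\Lambda$, and $S$ is a symmetric generating set of $G$ with $19$ elements. We give each of them weight one.

\begin{theorem}\label{thm:transcendental}
The geodesic growth series of $G$ with respect to $S$ is not algebraic.
\end{theorem}

\begin{proof}
For words $w_1,w_2\in S_0^*$, the words $tw_1tw_2t$ and $w_2tw_1$ represent the same element. Hence a geodesic contains $t$ at most twice.

A geodesic $w_0$ or $w_0tw_1$, with $w_0,w_1\in S_0^*$, remains geodesic when we permute the letters of $w_0$ or of $w_1$. It therefore also remains geodesic when we delete one of these letters. By Dickson's lemma, being geodesic then depends only on the letter counts of $w_0$ and $w_1$ up to a fixed threshold, and so these geodesics form a regular language. Let $b_N$ count the geodesics $w_0tw_1tw_2$ with $N$ letters from $S_0$, and put $B(z)=\sum_Nb_Nz^N$. Then $(1-z)f_S(z)-z^2B(z)\in\mathbb Q(z)$, and it suffices to show that $B$ is not algebraic.

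Let $\ell_0$ and $\ell_1$ be the word lengths on $\Lambda$ with respect to $S_0$ and to
\[
 S_1=S_0\cup tS_0t=\{\pm1\}\times(H\cup-H).
\]
For $\lambda\in\Lambda$ we have $\ell(\lambda)=\min(\ell_0(\lambda),\ell_1(\lambda)+2)$. The word $w_0tw_1tw_2$ expresses an element $\lambda=(h,x,y)$ as a sum of $N$ terms from $S_1$. Since $\ell_0(\lambda)\equiv h\equiv N\pmod2$, this word is geodesic exactly when $\ell_1(\lambda)=N$ and $\ell_0(\lambda)\neq N$.

Suppose first that the first coordinates of the $N\geq3$ terms include both signs, so that $|h|\leq N-2$. The set $H\cup-H$ consists of all points with odd coordinates in the hexagon $P$ defined by $|x|\leq3$, $|y|\leq3$ and $|x-y|\leq4$. A lattice polygon has a unimodular triangulation. So if $(x,y)\in(N-2)P$, then $(x,y)$ is a sum of $N-2$ points of $H\cup-H$, and $\ell_1(\lambda)\leq N-2$. For a geodesic, $(x,y)$ must therefore violate one of the six inequalities defining $(N-2)P$. This forces all but at most three of the terms to lie over the corresponding side of $P$. At most three elements of $S_0$, and at most three of $tS_0t$, lie over any one side. Thus this case contributes $O(N^53^N)$ to $b_N$.

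The remaining cases $h=N$ and $h=-N$ are symmetric, so take $h=N$. Then $\ell_1(\lambda)=N$. Moreover, $\ell_0(\lambda)=N$ exactly when $(x,y)$ is a sum of $N$ points of $H$, that is, when $x\geq-N$ and $y\geq-N$. Put $s=|w_0|+|w_2|$. There are $s+1$ ways to divide this length between $w_0$ and $w_2$, and $9^N$ ways to choose the letters. If the letters are chosen uniformly, then
\[
 \big((x+N)/2,\ (y+N)/2\big)=(s-U,\ s-U'),
\]
where $U$ and $U'$ are independent sums of $N$ independent uniform elements of $\{-1,0,1\}$. The word is geodesic exactly when $s<M$, where $M=\max(U,U',0)$. Summing $s+1$ over $s<M$, and including both signs of $h$, we obtain
\[
 b_N=9^N\,\mathbb E[M(M+1)]+O(N^53^N).
\]

Let $\phi$ and $F$ be the standard normal density and distribution function. Each step has variance $2/3$, and $\mathbb E[M^4]=O(N^2)$. The central limit theorem and an integration by parts give
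\[
 \lim_{N\to\infty}\frac{b_N}{N9^N}
 =\frac23\int_0^\infty2u^2\phi(u)F(u)\,du
 =\frac23\Big(\frac34+\frac1{2\pi}\Big)
 =\frac12+\frac1{3\pi}.
\]
Thus $(1-9z)^2B(z)$ tends to $\frac12+\frac1{3\pi}$ as $z$ increases to $1/9$.

Suppose that $B$ is algebraic. As its coefficients are rational, $(1-9z)^2B(z)$ is a root of a nonzero polynomial $R(z,\cdot)$ with rational coefficients, and we may assume that $1-9z$ does not divide $R$. Then $\frac12+\frac1{3\pi}$ is a root of the nonzero polynomial $R(1/9,\cdot)$, which contradicts the transcendence of $\pi$.
\end{proof}

\end{document}
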